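\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\phrag}{Phragm\'en\xspace}
\newcommand{\maxP}{leximax-\phrag}
\newcommand{\varP}{var-\phrag}
\newcommand{\Q}{\mathbb{Q}}

\title{An Axiomatic Characterization of\\ \phrag's Optimization Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1896, \phrag suggested choosing a committee from approval ballots so that the cost of its seats can be spread over the voters as evenly as possible. We derive this principle from two axioms, neither of which mentions loads. The first asks that committees be compared monotonically in their \emph{backing}, the least number of voters behind any $j$ members. The second is a weak form of \emph{coherence}. Every nontrivial rule for ranking committees that satisfies both axioms either is \maxP or agrees, up to tie-breaking, with one member of a one-parameter family of load-balancing rules. Among these rules, only \maxP satisfies proportional justified representation, and only \varP rounds two-party elections to the nearest seat. For the two optimization variants, this answers a question of Brill, Freeman, Janson, and Lackner.
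\end{abstract}

\section{Introduction}

Two approaches to proportional representation with approval ballots date from the 1890s. Thiele proposed to maximize the total satisfaction of the voters. \phrag~\cite{Phr96} proposed to treat each seat as a unit of \emph{load}, carried by the supporters of its holder, and to make the loads as equal as possible. Janson~\cite{Jan18} surveys both approaches.

Thiele's approach has an axiomatic foundation. Lackner and Skowron~\cite{LS21} showed that scoring rules are essentially the only ways of ranking committees that behave consistently when electorates are merged, and they obtained Proportional Approval Voting (PAV) by adding a proportionality axiom. \phrag's approach has been assessed mainly by checking individual properties. Brill, Freeman, Janson, and Lackner~\cite{BFJL} proved that its optimization variants, \maxP and \varP, satisfy perfect representation (PR), and that the former satisfies proportional justified representation (PJR). They left open which axioms single out these rules.

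In this paper, we give such axioms. The starting point is the question of how many voters stand behind a given number of seats. The \emph{backing} of a committee records, for each $j$, the least number of voters who approve someone in a set of $j$ members. \emph{Backing monotonicity} says that a committee cannot fall behind a rival when its own backing grows and that of the rival shrinks. \emph{Coherence} says that a comparison is unaffected when both committees receive an additional member whose supporters approve nobody else in either of them. Each axiom alone admits many rules that have nothing to do with loads. Together, they force load balancing.

\subsection{Results and Outline}

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rules} defines a family of rules, $p$-\phrag for $0\le p\le\infty$, which contains the Chamberlin--Courant rule ($p=0$), \varP ($p=2$), and \maxP ($p=\infty$). Section~\ref{sec:main} proves the main result: a nontrivial rule satisfying the two axioms refines exactly one member of the family. No continuity assumption is needed.

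Section~\ref{sec:rep} turns to representation. The two axioms imply justified representation (JR) for every nontrivial rule, and one further requirement characterizes each of \maxP and \varP exactly, ties included. Section~\ref{sec:app} shows that $p$ is already determined by elections with two parties and two seats.

Like those of Lackner and Skowron, our characterizations concern rules that rank all committees of a given size. They do not cover \phrag's sequential methods. We also do not settle the most prominent question raised in~\cite{BFJL}, whether extended justified representation (EJR) is compatible with committee monotonicity.

\section{Related Work}\label{sec:related}

Our model is the apportionment theory of Balinski and Young~\cite{BY82}. There, monotonicity and coherence conditions lead to the divisor methods, among which lower quota identifies D'Hondt's method and ordinary rounding between two parties identifies Sainte-Lagu\"e's. On party-list profiles, \maxP and \varP reduce to these two methods~\cite{BLS18}. The other members of our family with $0<p<\infty$ reduce to divisor methods based on Stolarsky means, whose connection with inequality indices is studied by Lauwers and Van Puyenbroeck~\cite{LP08}. For approval ballots, characterizations are known for scoring rules~\cite{LS21,DL24}. We know of none for \phrag's optimization methods.

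S\'anchez-Fern\'andez et al.~\cite{SFFB} showed that minimizing the largest load amounts to maximizing the smallest support of a winner. Cevallos and Stewart~\cite{CS21} related this objective to the voting weight that an adversary needs to capture a given number of seats. Our notion of backing comes from their viewpoint. The structure of optimal loads in Lemma~\ref{lem:loads} is a special case of Fujishige's theory of lexicographically optimal bases~\cite{Fuj80}.

The central step of our proof, Lemma~\ref{lem:reduction}, reduces committees with arbitrarily overlapping supporters to vectors of numbers. The classification of the resulting orders on vectors follows a tradition in welfare economics. Separability and scale invariance lead to power sums under continuity~\cite{Atk70,Rob80}, and leximin appears when continuity is dropped~\cite{DG78,NS24}. We prove the version needed here directly, since our vectors are rational and our monotonicity is only weak.

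\section{Preliminaries}\label{sec:prelim}

An \emph{election} consists of a finite set $N$ of $n$ voters, a finite set $C$ of candidates, and a profile $A=(A_i)_{i\in N}$ of ballots $A_i\subseteq C$. Both $N$ and $C$ may vary. The set $N_c=\{i:c\in A_i\}$ of \emph{supporters} of each candidate $c$ is assumed to be nonempty, and we write $N(T)=\bigcup_{c\in T}N_c$. A \emph{committee} is a nonempty subset of $C$.

A \emph{ranking rule}, or simply a \emph{rule}, assigns to every election and every $k\le|C|$ a complete and transitive relation $\succeq$ on the committees of size $k$. Its strict and symmetric parts are $\succ$ and $\sim$, and its maximal elements are the \emph{winning} committees. The \emph{trivial} rule is always indifferent. One rule \emph{refines} another if it shares all strict preferences of the latter.

A group of voters is \emph{$\ell$-cohesive} if it has at least $\ell n/k$ members and they approve at least $\ell$ candidates in common. A committee of size $k$ provides \emph{PJR} if, for every $\ell$, the voters of each $\ell$-cohesive group together approve at least $\ell$ committee members. It provides \emph{EJR} if in each such group a single voter does so, and \emph{JR} if the requirement holds for $\ell=1$. When $k$ divides $n$, it provides \emph{PR} if its members can be given pairwise disjoint sets of $n/k$ supporters each~\cite{ABC17,SEL17}. A rule satisfies JR, PJR, or EJR if all winning committees provide it, and PR if all winning committees provide it whenever some committee does.

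In a \emph{party-list profile}, the candidates are partitioned into parties with at least $k$ candidates each, and every ballot is a party. For a vector $\sigma$, we let $S_j(\sigma)$ denote the sum of its $j$ smallest entries.

\section{Load-Balancing Rules}\label{sec:rules}

A \emph{load distribution} for a committee $W$ consists of numbers $x_{i,c}\ge0$ for $i\in N$ and $c\in W$, with $x_{i,c}=0$ for $i\notin N_c$ and $\sum_i x_{i,c}=1$ for every $c\in W$. The load of voter $i$ is $\bar x_i=\sum_c x_{i,c}$. For $0\le p<\infty$, define a convex function $g_p$ by $g_p(0)=0$ and, for $t>0$,
\[
g_p(t)=\begin{cases}-t^p&\text{if }0\le p<1,\\ t\ln t&\text{if }p=1,\\ t^p&\text{if }p>1.\end{cases}
\]

\noindent\textbf{$p$-\phrag:} For $p<\infty$, the cost of a committee is the minimum of $\sum_i g_p(\bar x_i)$ over its load distributions, and a smaller cost is better. For $p=\infty$, voter loads are sorted in decreasing order, each committee is assigned its lexicographically smallest load vector, and a lexicographically smaller vector is better.

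\smallskip
The winning committees for $p=2$ and $p=\infty$ are those of \varP and \maxP~\cite{BFJL}, and we use these names for the two ranking rules. The rule for $p=0$ ranks committees by $|N(W)|$.

All these rules use the same loads. Call $x$ \emph{balanced} if $x_{i,c}>0$ implies that $i$ has the smallest load in $N_c$. This smallest load is then positive, and we call its reciprocal $\sigma_c$ the \emph{support} of $c$ in $W$.

\begin{lemma}\label{lem:loads}
Every committee $W$ has a balanced load distribution $x$. Its voter loads are unique and are optimal for $p=\infty$. Moreover:
\begin{enumerate}
\item[(a)] $|N(T)|\ge\sum_{c\in T}\sigma_c$ for all $T\subseteq W$, with equality if $T=\{c\in W:\sigma_c\le s\}$ for some $s>0$.
\item[(b)] $\sum_i g(\bar x_i)=\sum_{c\in W}\sigma_c\,g(1/\sigma_c)$ for every function $g$ with $g(0)=0$.
\item[(c)] $x$ minimizes $\sum_i g_p(\bar x_i)$ for every $p<\infty$.
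\end{enumerate}
\end{lemma}

\begin{proof}
An optimal distribution for $p=\infty$ exists by compactness. It is balanced, since otherwise a small amount of load could be moved to a less loaded voter. Now let $x$ be any balanced distribution. The voters with positive load are exactly those in $N(W)$.

We have $\sigma_c=\sum_{i\in N_c}x_{i,c}/\bar x_i$. When this is summed over $c\in T$, each voter of $N(T)$ contributes at most $1$. If $T=\{c:\sigma_c\le s\}$, each such voter has load at least $1/s$. She therefore receives load only from members of $T$ and contributes exactly $1$. This proves~(a). Both sides of~(b) equal $\sum_{c\in W}\sum_{i\in N_c}x_{i,c}\,g(\bar x_i)/\bar x_i$.

For~(c), let $y$ be any load distribution for $W$. Since $g_p'$ is nondecreasing,
\[
\sum_{i\in N(W)}g_p'(\bar x_i)\,\bar y_i=\sum_{c\in W}\sum_{i\in N_c}y_{i,c}\,g_p'(\bar x_i)\ge\sum_{c\in W}g_p'(1/\sigma_c),
\]
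with equality for $y=x$. Summing $g_p(\bar y_i)\ge g_p(\bar x_i)+g_p'(\bar x_i)(\bar y_i-\bar x_i)$ over $N(W)$ gives~(c). Uniqueness follows from~(c) and the strict convexity of $g_2$.
\end{proof}

Let $\sigma(W)$ be the vector of supports. Its entries are rational, by the equalities in~(a). By~(b) and~(c), $p$-\phrag with $p<\infty$ prefers a larger value of $\sum_{c\in W}\varphi_p(\sigma_c)$, where
\begin{equation}\label{eq:phi}
\varphi_p(s)=\begin{cases}s^{1-p}&\text{if }0\le p<1,\\ \ln s&\text{if }p=1,\\ -s^{1-p}&\text{if }p>1.\end{cases}
\end{equation}
Each $\varphi_p$ is strictly increasing and concave, and strictly concave for $p>0$.

Part~(b) also shows that if $m$ members have support $s$, then $ms$ voters have load $1/s$. Hence \maxP compares support vectors by the \emph{leximin} order: at the smallest value whose multiplicities in the two vectors differ, the smaller multiplicity is better.

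\section{The Characterization}\label{sec:main}

\subsection{Axioms}

\begin{definition}
The \emph{backing} of a committee $W$ is the function
\[
b_W(j)=\min\{|N(T)|:T\subseteq W,\ |T|=j\},\qquad 0\le j\le|W|.
\]
\end{definition}

If $b_W(j)$ is small, some $j$ seats are held by candidates whom only a few voters want. The first axiom says that larger values are better and that only relative numbers matter. Inequalities between backings are meant pointwise.

\begin{definition}
A rule is \emph{backing monotonic} if the following holds. Let $W,W'$ be committees in one election and $U,U'$ committees in the same or another election, all of one size. If $W\succeq W'$ and, for some $\lambda>0$, we have $b_U\ge\lambda b_W$ and $b_{U'}\le\lambda b_{W'}$, then $U\succeq U'$.
\end{definition}

Applying the axiom in the reverse direction shows that $W\succ W'$ likewise implies $U\succ U'$. Taking $W=W'=U$ shows that, within one election, $b_U\ge b_{U'}$ implies $U\succeq U'$.

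\begin{definition}
A rule is \emph{coherent} if, for all committees $W,W'$ of equal size and every candidate $c$ with $N_c\cap N(W\cup W')=\emptyset$,
\[
W\succeq W'\quad\Longleftrightarrow\quad W\cup\{c\}\succeq W'\cup\{c\}.
\]
\end{definition}

Ranking by $b_W(1)$, by $b_W(\lceil k/3\rceil)$, or by $\sum_j b_W(j)$ is backing monotonic. Every Thiele rule is coherent. The next example shows what backing monotonicity rules out.

\begin{example}\label{ex:pav}
Let $N_a=\{1\}$, $N_c=\{1,2,3\}$, and $N_d=\{2,3\}$. The committees $\{a,c\}$ and $\{a,d\}$ both have backing $1$ for one seat and $3$ for two seats, so a backing monotonic rule is indifferent between them. PAV prefers $\{a,c\}$, which gives voter~1 a second representative.
\end{example}

\begin{lemma}\label{lem:axioms}
The map $j\mapsto S_j(\sigma(W))$ is the greatest convex function on $\{0,\dots,|W|\}$ that lies below $b_W$. For every $p\in[0,\infty]$, $p$-\phrag is backing monotonic and coherent.
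\end{lemma}

\begin{proof}
The map is convex. By Lemma~\ref{lem:loads}(a), it lies below $b_W$ and meets $b_W$ at both endpoints and wherever its slope changes. This gives the first claim.

Suppose that $\sigma$ and $\tau$ are sorted increasingly and $S_j(\sigma)\ge S_j(\tau)$ for all $j$. Then $\sigma$ is at least as good as $\tau$ in the leximin order. For $p<\infty$, concavity and summation by parts give
\[
\sum_j\bigl(\varphi_p(\sigma_j)-\varphi_p(\tau_j)\bigr)\ge\sum_j\varphi_p'(\sigma_j)(\sigma_j-\tau_j)\ge0,
\]
because the numbers $\varphi_p'(\sigma_j)$ are positive and nonincreasing in $j$.

By the first claim, $b_U\ge\lambda b_W$ implies $S_j(\sigma(U))\ge S_j(\lambda\sigma(W))$ for all $j$, and similarly for $U'$ and $W'$. Multiplying two vectors by $\lambda$ does not change how they compare, so backing monotonicity follows. The candidate $c$ in the coherence axiom adds the entry $|N_c|$ to both support vectors, which does not change the comparison either.
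\end{proof}

Our main theorem is a converse.

\begin{theorem}\label{thm:main}
Every nontrivial rule that is backing monotonic and coherent refines $p$-\phrag for exactly one $p\in[0,\infty]$. If $p=\infty$, the rule is \maxP.
\end{theorem}

For the proof, fix a backing monotonic and coherent rule.

\subsection{From Committees to Supports}

Call a committee \emph{flat} if its members have pairwise disjoint sets of supporters. In a flat committee $F$ we have $\sigma_c=|N_c|$ and $b_F(j)=S_j(\sigma(F))$.

Given $\sigma,\tau\in\Q_{>0}^k$, choose a common denominator $D$ and an election containing flat committees $F$ and $F'$ with support vectors $D\sigma$ and $D\tau$. Write $\sigma\succeq\tau$ if $F\succeq F'$. By backing monotonicity, this does not depend on the choices made or on the order of the entries. The relation is complete, and it is transitive because three flat committees fit into one election. The two axioms give the following properties, where a comma denotes concatenation:
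\begin{align}
&\sigma\succeq\tau\iff\lambda\sigma\succeq\lambda\tau&&\text{for all }\lambda\in\Q_{>0},\label{eq:scale}\\
&\sigma\succeq\tau\iff(\sigma,\rho)\succeq(\tau,\rho)&&\text{for all positive rational vectors }\rho,\label{eq:sep}\\
&\sigma\succeq\tau&&\text{if }S_j(\sigma)\ge S_j(\tau)\text{ for all }j.\label{eq:lorenz}
\end{align}

In general, the backing of a committee carries more information than its supports, since it need not be convex. We show that the rule cannot use this information. The idea is that adding a suitable flat committee makes the backing exactly convex, while coherence says that the addition changes nothing.

\begin{lemma}\label{lem:reduction}
In every election, $W\succeq W'$ if and only if $\sigma(W)\succeq\sigma(W')$.
\end{lemma}

\begin{proof}
Replacing every voter by $D$ copies multiplies all backings, and hence all supports, by $D$. Neither comparison changes, so we may assume that the supports are integers. Add four flat committees of new candidates to the election: $F$ and $R$ with support vector $\sigma(W)$, and $F'$ and $R'$ with support vector $\sigma(W')$. Each new candidate is approved by its own new voters, who approve nobody else. The backings of $W$ and $W'$ stay the same, and so does their comparison. It suffices to prove $W\sim F$, because $W'\sim F'$ follows in the same way.

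Let $\rho=(\sigma(W),\sigma(W))$. We claim that
\begin{equation}\label{eq:absorb}
b_{W\cup R}(j)=S_j(\rho)=b_{F\cup R}(j)\qquad\text{for all }j.
\end{equation}
The second equality holds because $F\cup R$ is flat. For $T\subseteq W\cup R$, Lemma~\ref{lem:loads}(a) gives
\[
|N(T)|=|N(T\cap W)|+|N(T\cap R)|\ge S_{|T|}(\rho).
\]
It remains to attain this bound for each size $j\ge1$.

Let $s_1<\dots<s_r$ be the distinct entries of $\sigma(W)$. Let $W_t$ and $R_t$ consist of the members of $W$ and $R$ with support $s_t$, and put $k_t=|W_t|=|R_t|$. Write $j=2(k_1+\dots+k_{t-1})+i$ with $1\le i\le2k_t$. Start with all of $W_1,\dots,W_{t-1}$ and $R_1,\dots,R_{t-1}$. If $i\le k_t$, add $i$ members of $R_t$. Otherwise, add all of $W_t$ and $i-k_t$ members of $R_t$.

The resulting set $T$ corresponds to the $j$ smallest entries of $\rho$, and the equality case of Lemma~\ref{lem:loads}(a) applies to $T\cap W$. Hence $|N(T)|=S_j(\rho)$, which proves~\eqref{eq:absorb}.

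Backing monotonicity now gives $W\cup R\sim F\cup R$. By coherence, we may remove the members of $R$ one at a time, and we obtain $W\sim F$.
\end{proof}

\begin{example}
Let $W$ have two members approved by voters $1,2$ and one member approved by voters $1,\dots,5$. Then $\sigma(W)=(1,1,3)$. For $j=1,2,3$, the backing of $W$ is $2,2,5$, while that of $F$ is $1,2,5$. After $R$ is added, both committees have backing $1,2,3,4,7,10$.
\end{example}

\subsection{Comparing Support Vectors}

Let $\delta_a$ be the indicator function of $a\in\Q_{>0}$, and let $m_\sigma=\sum_j\delta_{\sigma_j}$. Let $V$ be the rational vector space of finitely supported functions $\Q_{>0}\to\Q$ whose values sum to zero. It is spanned by the elements
\[
[a,b]=\delta_b-\delta_a,
\]
each of which describes changing one support from $a$ to $b$.

Declare $m_\sigma-m_\tau\succeq0$ if $\sigma\succeq\tau$. This is well defined. Indeed, if $m_\sigma-m_\tau=m_{\sigma'}-m_{\tau'}$, then $(\sigma,\tau')$ is a permutation of $(\sigma',\tau)$, and by~\eqref{eq:sep} both $\sigma\succeq\tau$ and $\sigma'\succeq\tau'$ are equivalent to $(\sigma,\tau')\succeq(\tau,\tau')$.

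If $\sigma\succeq\tau$ and $\sigma'\succeq\tau'$, then $(\sigma,\sigma')\succeq(\tau,\sigma')\succeq(\tau,\tau')$, and strictness is preserved. Thus inequalities can be added, and multiplication by a positive integer preserves signs. Clearing denominators extends the relation to $V$, and we write $\mu\succeq\mu'$ for $\mu-\mu'\succeq0$. By~\eqref{eq:scale}, this order is preserved by the linear map $\mu\mapsto\mu^\lambda$ that sends $[a,b]$ to $[\lambda a,\lambda b]$.

For rationals $0<a<b<c$, property~\eqref{eq:lorenz} yields
\begin{equation}\label{eq:concave}
[a,b]\succeq0\qquad\text{and}\qquad[b,c]\preceq\frac{c-b}{b-a}\,[a,b].
\end{equation}
For the second inequality, take positive integers $u,v$ with $u(b-a)=v(c-b)$, and compare $u+v$ entries $b$ with $u$ entries $a$ and $v$ entries $c$.

If $[1,r]\sim0$ for some $r>1$, then $[r^i,r^{i+1}]\sim0$ for all integers $i$. The first part of~\eqref{eq:concave} then makes every $[a,b]$ indifferent to $0$, and the rule is trivial. A nontrivial rule therefore has
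\begin{equation}\label{eq:strict}
[a,b]\succ0\qquad\text{whenever }a<b.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We distinguish whether a loss at a low support can ever be made up by gains at higher supports.

\smallskip\noindent\emph{Case 1: $[a,b]\succ M[b,c]$ for all $a<b<c$ and all positive integers $M$.}
Let $\sigma$ be strictly better than $\tau$ in the leximin order. Cancel their common entries, leaving $h\ge1$ entries in each. The smallest remaining entry $a$ of $\tau$ is less than the smallest remaining entry $b$ of $\sigma$. For $c$ larger than all entries,
\[
m_\sigma-m_\tau\succeq[a,b]-(h-1)[b,c]\succ0.
\]
Vectors that tie in the leximin order are permutations of each other, and are therefore indifferent. By Lemma~\ref{lem:reduction}, the rule is \maxP.

\smallskip\noindent\emph{Case 2: $[a,b]\preceq M[b,c]$ for some $a<b<c$ and some positive integer $M$.}
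Put $r=b/a$ and $e_i=[r^i,r^{i+1}]$. If $c\le rb$, then $[b,c]\preceq[b,rb]$. If $c>rb$, then~\eqref{eq:concave} bounds $[b,c]=[b,rb]+[rb,c]$ by a positive multiple of $[b,rb]$. After scaling, and using~\eqref{eq:concave} once more, we find a rational $K>0$ such that
\begin{equation}\label{eq:arch}
e_i\preceq Ke_{i+1}\qquad\text{and}\qquad e_{i+1}\preceq re_i\qquad\text{for all integers }i.
\end{equation}
It follows that every element of $V$ lies between two rational multiples of $e_0$. Since $e_0\succ0$, we can define the real number
\[
\nu(\mu)=\sup\{t\in\Q:te_0\preceq\mu\}.
\]
For rational $t$, we have $te_0\prec\mu$ if $t<\nu(\mu)$, and $te_0\succ\mu$ if $t>\nu(\mu)$. Consequently, $\nu$ is additive and monotone, $\nu(e_0)=1$, and
\begin{equation}\label{eq:refine}
\nu(\mu)>0\quad\Longrightarrow\quad\mu\succ0.
\end{equation}
The same two inequalities show that every additive monotone map $\nu':V\to\mathbb R$ equals $\nu'(e_0)\,\nu$.

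Apply the last fact to $\nu'(\mu)=\nu(\mu^\lambda)$. We get $\nu(\mu^\lambda)=\gamma(\lambda)\nu(\mu)$ for a number $\gamma(\lambda)\ge0$. The function $\gamma$ is multiplicative and $\gamma(1)=1$, so it is positive. Let $\varphi(s)=\nu([1,s])$ for $s\in\Q_{>0}$. Then $\varphi$ is nondecreasing, $\varphi(r)=1$, and
\begin{equation}\label{eq:functional}
\varphi(\lambda s)=\varphi(\lambda)+\gamma(\lambda)\varphi(s).
\end{equation}
Computing $\varphi(rs)$ from~\eqref{eq:functional} in both possible ways gives
\[
\gamma(s)-1=(\gamma(r)-1)\,\varphi(s).
\]

A monotone function $f$ on $\Q_{>0}$ with $f(st)=f(s)+f(t)$ is a multiple of the logarithm, as one sees by placing high powers of $s$ between consecutive powers of $r$. If $\gamma(r)=1$, then $\gamma$ is identically $1$, and~\eqref{eq:functional} gives $\varphi(s)=\log_r s$. In this case, set $p=1$.

Otherwise, $\ln\gamma$ is monotone. Thus $\gamma(s)=s^q$ for some $q\ne0$, and $\varphi(s)=(s^q-1)/(r^q-1)$. By~\eqref{eq:arch} we have $r^q=\nu(e_1)\le r$, so $q\le1$. In this case, set $p=1-q$.

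Either way, $\varphi$ is a positive affine transformation of the function $\varphi_p$ in~\eqref{eq:phi}. Since $\nu(m_\sigma-m_\tau)=\sum_j\varphi(\sigma_j)-\sum_j\varphi(\tau_j)$, Lemma~\ref{lem:reduction} and~\eqref{eq:refine} show that the rule refines $p$-\phrag.

\smallskip
Finally, $p$ is unique. Under $p$-\phrag, the vector $(s,s)$ is strictly better or strictly worse than $(1,4)$ according to whether $s$ is above or below the power mean of $1$ and $4$ with exponent $1-p$. This mean is strictly decreasing in $p$, so any two members of the family have opposite strict preferences for some rational $s$.
\end{proof}

\subsection{Ties}

For $p<\infty$, the word ``refines'' is needed in Theorem~\ref{thm:main}: breaking the ties of one member of the family by another preserves both axioms. Such refinements are excluded by continuity in the sense of Young~\cite{You75}. Write $rA+B$ for $r$ copies of the profile $A$ together with a further list $B$ of ballots. A rule is \emph{continuous} if $W\succ W'$ under $A$ implies, for every $B$, that $W\succ W'$ under $rA+B$ for all sufficiently large $r$.

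\begin{corollary}\label{cor:cont}
A nontrivial rule is backing monotonic, coherent, and continuous if and only if it is $p$-\phrag for some $p<\infty$.
\end{corollary}

\begin{proof}
Backings under $rA+B$, divided by $r$, converge to those under $A$. By Lemma~\ref{lem:axioms}, so do the supports, and $p$-\phrag is continuous for $p<\infty$.

For the converse, apply Theorem~\ref{thm:main} and consider flat committees with disjoint sets of supporters. The rule is not \maxP, which prefers $(1,3)$ to $(1,2)$ but $(r+1,2r)$ to $(r,3r)$. So it refines $p$-\phrag for some $p<\infty$. Suppose that $\sigma\succ\tau$ although $p$-\phrag is indifferent. Let $B$ be one ballot approving only one member of the committee for $\tau$. Under $rA+B$, that committee is strictly preferred by $p$-\phrag, and hence by the rule, for every $r$. This contradicts continuity.
\end{proof}

\section{Consequences for Representation}\label{sec:rep}

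We first collect properties of the whole class, and then characterize its two best-known members. Table~\ref{tab} gives an overview.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Rule & $p$ & Objective & Additional axiom\\
\midrule
$p$-\phrag & $[0,\infty)$ & maximize $\sum_c\varphi_p(\sigma_c)$ & continuity (Corollary~\ref{cor:cont})\\
\maxP & $\infty$ & leximin of $\sigma(W)$ & PJR (Theorem~\ref{thm:max})\\
\varP & $2$ & minimize $\sum_c1/\sigma_c$ & two-party rounding (Theorem~\ref{thm:var})\\
\bottomrule
\end{tabular}
\caption{Characterizations among nontrivial, backing monotonic, coherent rules.}\label{tab}
\end{table}

\subsection{Results for the Whole Class}

\begin{theorem}\label{thm:class}
Every nontrivial, backing monotonic, and coherent rule satisfies JR. It also satisfies PR if its parameter $p$ is positive.
\end{theorem}

\begin{proof}
Suppose that at least $n/k$ voters outside $N(W)$ approve a candidate $d$. Let $c$ have the smallest support in $W$. The supports sum to $|N(W)|<n$, so $\sigma_c<n/k$. Let $W'=(W\setminus\{c\})\cup\{d\}$, and obtain $\tau$ from $\sigma(W)$ by raising $\sigma_c$ to $n/k$. Lemma~\ref{lem:loads}(a) gives $b_{W'}(j)\ge S_j(\tau)$ for all $j$, so $S_j(\sigma(W'))\ge S_j(\tau)$ by Lemma~\ref{lem:axioms}. By~\eqref{eq:lorenz} and~\eqref{eq:strict}, we have $\sigma(W')\succeq\tau\succ\sigma(W)$. Hence $W$ is not winning.

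By Hall's theorem and Lemma~\ref{lem:axioms}, when $k$ divides $n$ a committee provides PR exactly if all its supports equal $n/k$. For $p>0$, this vector is strictly better under $p$-\phrag than every other vector with sum at most $n$.
\end{proof}

\begin{corollary}\label{cor:limits}
For every such rule, finding a winning committee is NP-hard, EJR fails, and there is an election in which no winning committee of size two contains a winning committee of size one.
\end{corollary}

\begin{proof}
Whenever some committee provides PR, every winning committee $W$ has $N(W)=N$. This follows from Theorem~\ref{thm:class} for $p>0$ and is immediate for $p=0$. Taking elements as voters and sets as candidates, we can therefore decide \textsc{Exact Cover by 3-Sets}~\cite{GJ79} from any winning committee.

For the other claims we use two profiles from~\cite{BFJL}. With $k=4$ and the eight ballots $\{x\}$ and $\{x,e,f\}$ for $x\in\{a,b,c,d\}$, the winner must be $\{a,b,c,d\}$, which violates EJR. With the ballots $2\times\{a\}$, $3\times\{a,c\}$, $3\times\{b,c\}$, and $2\times\{b\}$, the unique winners for $k=1$ and $k=2$ are $\{c\}$ and $\{a,b\}$.
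\end{proof}

\subsection{Results for \maxP}

\begin{theorem}\label{thm:max}
\maxP is the only backing monotonic and coherent rule that satisfies PJR. This remains true if PJR is required only on party-list profiles.
\end{theorem}

\begin{proof}
\maxP satisfies the two axioms by Lemma~\ref{lem:axioms}, and PJR by~\cite{BFJL}. The trivial rule violates PJR on party-list profiles. By Theorem~\ref{thm:main}, any other rule in question refines $p$-\phrag for some $p<\infty$. Write $\varphi=\varphi_p$.

The inequality
\begin{equation}\label{eq:v}
2\varphi(v/2)-\varphi(v)<\varphi(1)
\end{equation}
holds at $v=2$, and hence for some rational $v>2$. Choose $k\ge2v/(v-2)$. Take one large party and $k$ small parties, with numbers of voters proportional to $v,1,\dots,1$. As $kv/(v+k)\ge2$, PJR gives the large party at least two seats.

Consider a committee in which the large party holds $j\ge2$ seats. Some small party then holds none. In units of the size of a small party, the large party contributes $P(j)=j\varphi(v/j)$ to the objective. The function $P$ is concave because $\varphi$ is. By~\eqref{eq:v},
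\[
P(j)-P(j-1)\le P(2)-P(1)<\varphi(1).
\]
Moving one seat to the unrepresented party is thus a strict improvement, and no winning committee provides PJR.
\end{proof}

\begin{remark}
The three axioms in Theorem~\ref{thm:max} are independent. PAV is coherent and satisfies PJR~\cite{ABC17}, but it is not backing monotonic (Example~\ref{ex:pav}). \varP fails only PJR. Breaking the ties of \maxP in favor of a larger $\sum_jb_W(j)$ preserves backing monotonicity and PJR. The resulting rule distinguishes the committees $W$ and $F$ of the example after Lemma~\ref{lem:reduction}, so it is not coherent.
\end{remark}

\subsection{Results for \varP}

\begin{definition}
A rule satisfies \emph{two-party rounding} if, in every party-list profile with two parties of $v_1$ and $v_2$ voters, a committee is winning exactly when the number $z$ of seats of the first party satisfies $|z-kv_1/(v_1+v_2)|\le1/2$.
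\end{definition}

\begin{theorem}\label{thm:var}
\varP is the only backing monotonic and coherent rule that satisfies two-party rounding.
\end{theorem}

\begin{proof}
With two parties, \varP minimizes $z^2/v_1+(k-z)^2/v_2$. This quadratic has its minimum at $kv_1/(v_1+v_2)$, so \varP satisfies two-party rounding.

Conversely, take a rule with the three properties. It is nontrivial. For $t\in\Q_{>0}$, let $\psi(t)=[1,1/t]\in V$. We show that $\psi$ is affine up to indifference.

Let $u\in\Q_{>0}$ and let $j\ge1$ be an integer. Consider $j+1$ seats and two parties with numbers of voters proportional to $1/u$ and $1/((2j+1)u)$. The exact share of the first party is $j+\frac12$ seats, so the allocations $(j+1,0)$ and $(j,1)$ both win. Comparing their supports gives
\begin{equation}\label{eq:tie}
\psi((2j+1)u)\sim(j+1)\,\psi((j+1)u)-j\,\psi(ju).
\end{equation}
With $d_u=\psi(2u)-\psi(u)$, we claim that for all positive integers $h$ and all $u$,
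\begin{equation}\label{eq:affine}
\psi(hu)\sim\psi(u)+(h-1)\,d_u.
\end{equation}
This is clear for $h=1,2$. By~\eqref{eq:tie}, the cases $j$ and $j+1$ imply the case $2j+1$. In particular, the claim holds for $h=3$ and $h=5$.

For $h=4$, write $\psi(4u)=\psi(u)+3d_u+\varepsilon$ with $\varepsilon\in V$. Using the case $h=3$ at $2u$ and at $3u$, and then~\eqref{eq:tie} with $j=4$, we obtain
\begin{align*}
\psi(6u)&\sim2\psi(4u)-\psi(2u)\sim\psi(u)+5d_u+2\varepsilon,\\
\psi(9u)&\sim2\psi(6u)-\psi(3u)\sim\psi(u)+8d_u+4\varepsilon,\\
\psi(9u)&\sim5\psi(5u)-4\psi(4u)\sim\psi(u)+8d_u-4\varepsilon.
\end{align*}
Hence $\varepsilon\sim0$, which gives the case $h=4$ and also $d_{2u}\sim2d_u$. The case $j$ at $2u$ now implies the case $2j$ at $u$. Thus~\eqref{eq:affine} follows by induction.

Given support vectors $\sigma$ and $\tau$ of equal length, choose $u$ so that all $1/\sigma_j$ and $1/\tau_j$ are integer multiples of $u$. By~\eqref{eq:affine},
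\[
m_\sigma-m_\tau=\sum_j\psi(1/\sigma_j)-\sum_j\psi(1/\tau_j)\sim\frac1u\Bigl(\sum_j\frac1{\sigma_j}-\sum_j\frac1{\tau_j}\Bigr)d_u.
\]
By~\eqref{eq:strict}, $d_u=-[1/(2u),1/u]\prec0$. So $\sigma\succeq\tau$ if and only if $\sum_j1/\sigma_j\le\sum_j1/\tau_j$, and Lemma~\ref{lem:reduction} shows that the rule is \varP.
\end{proof}

\section{Relationship to Apportionment}\label{sec:app}

A divisor method is specified by an infinite sequence of rounding points, one for each number of seats~\cite{BY82}. Our axioms leave only one number to choose. Consider two seats and two parties whose numbers of voters have ratio $v\ge1$. A rule has \emph{threshold} $\theta$ if the first party takes both seats in every winning committee when $v>\theta$, and in no winning committee when $v<\theta$.

\begin{corollary}\label{cor:threshold}
Every nontrivial, backing monotonic, and coherent rule has a threshold in $[2,\infty]$. Every value in this interval occurs, and the threshold determines $p$. In particular, \maxP is the only such rule under which a party with more than twice the votes of its only rival always takes both of two seats.
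\end{corollary}

\begin{proof}
The relevant support vectors are $(v/2,v/2)$ and $(1,v)$. Comparing them shows that every refinement of $p$-\phrag has threshold
\[
\theta(p)=(2^p-1)^{1/(p-1)},
\]
with the limiting values $\theta(0)=\infty$, $\theta(1)=4$, and $\theta(\infty)=2$. The number $\ln\theta(p)$ is the slope between $1$ and $p$ of the strictly concave function $t\mapsto\ln(2^t-1)$. Hence $\theta$ is a decreasing bijection from $[0,\infty]$ to $[2,\infty]$, and the claims follow from Theorem~\ref{thm:main}.
\end{proof}

The thresholds $2$ and $3$ are those of D'Hondt and Sainte-Lagu\"e. Once the two axioms are accepted, deciding how two parties should share two seats fixes the rule on all approval profiles, up to tie-breaking.

\section{Conclusion}

Backing monotonicity and coherence force a nontrivial ranking rule to balance loads in the way \phrag proposed, and they determine the objective up to one parameter and tie-breaking. PJR then yields \maxP, and two-party rounding yields \varP. The known drawbacks of these rules, namely computational hardness and the failure of EJR and of committee monotonicity, are unavoidable under the two axioms.

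Our proofs compare committees that need not be winning. It remains open whether a characterization can be given in terms of winning committees alone, as has been done for scoring rules~\cite{DL24}. It would also be of interest to characterize the Enestr\"om-\phrag method. Finally, Corollary~\ref{cor:limits} shows that a committee monotonic rule satisfying EJR would have to lie outside our class; see Becker and Frank~\cite{BF26} for the current state of that question.

\end{document}
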